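# The Khorunzhy–Kirsch covariance formula from self-avoiding paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khorunzhy and Kirsch computed the leading term of the covariance of two resolvent traces of a Gaussian band matrix. We give a short proof of their theorem. The gradient of the resolvent trace is close to the gradient of an explicit sum over simple cycles, so by the Gaussian Poincaré inequality the two have the same leading fluctuations. Distinct cycles are uncorrelated, and the formula follows. The proof covers all band widths $1\ll b\ll N$ and all non-real spectral parameters.

## 1. The theorem

Let $u:\mathbb R\to[0,\infty)$ be even, bounded and non-increasing on $[0,\infty)$, with $\int u=1$. Write $\hat u(p)=\int e^{ipt}u(t)\,dt$, and let $u^{*k}$ be the $k$-fold convolution of $u$. The *sites* are the integers $-n,\dots,n$, and $N=2n+1$. For $b>0$ put
$$s_{xy}=\frac1b\,u\Big(\frac{x-y}{b}\Big).$$
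Fix $v>0$. Let $H$ be the real symmetric matrix indexed by the sites whose entries $H_{xy}$, $x\le y$, are independent centred Gaussians of variance $v(1+\delta_{xy})s_{xy}$. For non-real $z$ set
$$G(z)=(H-z)^{-1},\qquad C_{n,b}(z_1,z_2)=N^{-2}\operatorname{Cov}\big(\operatorname{Tr}G(z_1),\operatorname{Tr}G(z_2)\big).$$
Here $\operatorname{Cov}(X,Y)=\mathbb E XY-\mathbb EX\,\mathbb EY$, and $\operatorname{Var}X=\mathbb E|X-\mathbb EX|^2$.

Let $w(z)$ be the root of $vw^2+zw+1=0$ with $\operatorname{Im}w\operatorname{Im}z>0$. It satisfies $v|w|^2<1$ and $w'=w^2/(1-vw^2)$. Write $w_j=w(z_j)$.

**Theorem 1.** Let $b\to\infty$ and $b/N\to0$. For every $\eta>0$, uniformly in $|\operatorname{Im}z_1|,|\operatorname{Im}z_2|\ge\eta$,
$$C_{n,b}(z_1,z_2)=\frac{S(z_1,z_2)+o(1)}{Nb},\qquad S(z_1,z_2)=2v\,w_1'w_2'\sum_{k\ge1}k\,(vw_1w_2)^{k-1}u^{*k}(0).\tag{1}$$
If $u$ is continuous at $0$, then
$$S(z_1,z_2)=\frac{2v}{(1-vw_1^2)(1-vw_2^2)}\cdot\frac1{2\pi}\int_{\mathbb R}\frac{w_1^2w_2^2\,\hat u(p)}{[1-vw_1w_2\hat u(p)]^2}\,dp.\tag{2}$$

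When $\hat u$ is not integrable, the integral means $\lim_{T\to\infty}\int_{-T}^T$. Formula (2) is the one in [KK]. Continuity at $0$ is implicit there and is necessary for that form: raising the single value $u(0)$ changes (1) but not $\hat u$.

### Previous results

Khorunzhy and Kirsch [KK, Theorem 3.2] proved the formula for $b=n^\chi$ with $1/3<\chi<1$, and for $\eta=2\sqrt v+1$. Their proof derives a hierarchy of equations for resolvent moments and closes it with seven auxiliary propositions. Ayadi [A] extended this method to non-Gaussian entries and percolation models.

Anderson and Zeitouni [AZ] proved a central limit theorem by graph enumeration for bands of width comparable to $N$. Li and Soshnikov [LS], and then Jana, Saha and Soshnikov [JSS], treated the flat profile with $\sqrt N\ll b\ll N$. Erdős and Knowles [EK] reached mesoscopic spectral scales by a diagrammatic expansion, under a moment condition on the profile.

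The shortest earlier route to the covariance that I know is Shcherbina's [Sh]. It covers all $1\ll b\ll N$ for compactly supported $u$. She periodises the matrix, applies a martingale decomposition and Schur's formula, and proves concentration of the diagonal resolvent entries. She then derives and solves a linear system for products of resolvents of partly resampled matrices, and resums the solution.

These later papers also prove things not claimed here, such as central limit theorems and results for non-Gaussian entries.

### What is new

The contribution is the proof. It has one probabilistic error estimate (Lemma 3) and applies the Poincaré inequality once. It needs no semicircle law, self-consistent equation, martingale, polynomial approximation or enumeration of diagrams. It also removes both restrictions of [KK], on $b$ and on $\eta$, with no extra decay assumption on $u$.

The ingredients have precedents. Chebyshev-type recurrences for sums over restricted paths appear in Bai–Yin [BY] and Feldheim–Sodin [FS], and underlie [EK]. Cycle sums describe fluctuations in Aizenman–Lebowitz–Ruelle [ALR]. For mean-field matrices, Banerjee–Ma [BM] and Banerjee [B] relate cycle sums to linear spectral statistics by enumerating closed walks. The Poincaré inequality is a standard bound for the variance of such statistics [AZ, LS].

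The step that I believe is new is to compare the trace with the cycle sum *through their gradients*. The Poincaré inequality supplies exactly the scale $N/b$ of the variance, so an $o(1)$ approximation of the resolvent is enough.

Section 2 is the complete proof. Section 3 derives the other two theorems of [KK].

## 2. Proof of Theorem 1

Replacing $H,z$ by $H/\sqrt v,\ z/\sqrt v$, we may assume $v=1$. Put $\sigma=u(0)/b$, so that $s_{xy}\le\sigma$. We use two facts about $H$.

**Sign symmetry.** An integrable function of $H$ that is odd in some entry has mean zero.

**The Poincaré inequality.** For independent centred Gaussians $g_i$ and a $C^1$ function $F$,
$$\operatorname{Var}F(g)\le\sum_i\operatorname{Var}(g_i)\,\mathbb E|\partial_iF(g)|^2.$$
See [BLM, Theorem 3.20]; for complex $F$, add the inequalities for its real and imaginary parts.

For a function $F$ of $H$, let $\nabla F$ be the symmetric matrix with $dF=\operatorname{Tr}(\nabla F\,dH)$. Then $\partial F/\partial H_{xy}=(2-\delta_{xy})(\nabla F)_{xy}$. With the norm $\|M\|_2^2=N^{-1}\sum_{x,y}\mathbb E|M_{xy}|^2$, the inequality gives
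$$\frac bN\operatorname{Var}F\le\frac{2b}N\sum_{x,y}s_{xy}\,\mathbb E|(\nabla F)_{xy}|^2\le2u(0)\,\|\nabla F\|_2^2.\tag{3}$$

### Step 1. A Riemann sum

A *path* of length $k\ge0$ is a sequence $\gamma=(x_0,\dots,x_k)$ of **distinct** sites. Let $\Gamma_k(x)$ be the set of such paths with $x_0=x$. Put
$$H_\gamma=\prod_{i=1}^kH_{x_{i-1}x_i},\qquad s_\gamma=\prod_{i=1}^ks_{x_{i-1}x_i}=\mathbb EH_\gamma^2,$$
with empty products equal to $1$. Define
$$p_k(x)=\sum_{\gamma\in\Gamma_k(x)}s_\gamma,\qquad q_{k+1}(x)=b\sum_{\gamma\in\Gamma_k(x)}s_\gamma\,s_{x_kx},$$
and let $\bar p_k,\bar q_k$ be the averages of $p_k,q_k$ over the sites.

**Lemma 2.** We have $0\le p_k\le1$ and $0\le q_k\le u(0)$. For fixed $k$,
$$p_k(x)\to1,\qquad q_k(x)\to u^{*k}(0)\qquad\text{as } b\to\infty,\ \ (n-|x|)/b\to\infty.$$
Moreover $\bar p_k\to1$ and $\bar q_k\to u^{*k}(0)$ as $b\to\infty$, $b/N\to0$.

*Proof.* Clearly $p_0=1$ and $q_1=u(0)$. Let $k\ge1$. For $t\in\mathbb R^k$, let $j_i$ be $bt_i$ rounded away from zero to an integer. Let $\chi(t)$ be the indicator that $(x,\,x+j_1,\,\dots,\,x+j_1+\dots+j_k)$ is a path. The integral
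$$\int_{\mathbb R^k}\chi(t)\,f\Big(\frac{j_1+\dots+j_k}b\Big)\prod_{i=1}^ku\Big(\frac{j_i}b\Big)\,dt$$
equals $p_k(x)$ for $f=1$, and $q_{k+1}(x)$ for $f=u$.

By monotonicity of $u$, the integrand is at most $f(0)\prod_iu(t_i)$. This gives the bounds. For almost every $t$ the partial sums $0,\,t_1,\,t_1+t_2,\dots$ are distinct, so eventually $\chi(t)=1$. Since $u$ is continuous almost everywhere, the integrand tends to $f(\sum_it_i)\prod_iu(t_i)$ almost everywhere. Dominated convergence gives the limits.

The averages have the same limits, because all but $o(N)$ sites satisfy $n-|x|\ge\sqrt{Nb}$. ∎

### Step 2. A three-term recurrence

Let $P_k(x,y)$ be the sum of $H_\gamma$ over the paths of length $k$ from $x$ to $y$. The matrix $P_k$ is symmetric, $P_0=I$, and $P_k=0$ for $k\ge N$. Put $P_{-1}=0$.

**Lemma 3.** For $k\ge0$ we have $P_kH=P_{k+1}+P_{k-1}+D_k$, where for every site $x$
$$\sum_y\mathbb E\,D_k(x,y)^2\le2\big(1-p_k(x)\big)+4(k+2)\sigma.\tag{4}$$

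*Proof.* We split the sum
$$(P_kH)(x,y)=\sum_{\gamma\in\Gamma_k(x)}H_\gamma H_{x_ky}$$
according to where the last step lands.

*(i) A new site: $y\notin\gamma$.* These terms sum to $P_{k+1}(x,y)$.

*(ii) A step back: $k\ge1$ and $y=x_{k-1}$.* These terms sum to $P_{k-1}(x,y)+A(x,y)$, where
$$A(x,y)=\sum_\beta H_\beta\,\xi_\beta,\qquad\xi_\beta=\sum_{t\notin\beta}H_{yt}^2-1,$$
and $\beta$ runs over the paths of length $k-1$ from $x$ to $y$. For $k=0$ put $A=0$.

Different $\beta$ have different edge sets, and each $\xi_\beta$ is even in every entry. So the summands are orthogonal by sign symmetry. Also $\xi_\beta$ is independent of $H_\beta$. With $r_\beta=\sum_{t\notin\beta}s_{yt}\le p_1(y)\le1$,
$$\mathbb E\xi_\beta^2=(1-r_\beta)^2+2\sum_{t\notin\beta}s_{yt}^2\le1-r_\beta+2\sigma.$$
Since $\sum_{\beta\in\Gamma_{k-1}(x)}s_\beta r_\beta=p_k(x)$, we obtain
$$\sum_y\mathbb EA(x,y)^2\le\sum_{\beta\in\Gamma_{k-1}(x)}s_\beta(1-r_\beta+2\sigma)\le1-p_k(x)+2\sigma.$$

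*(iii) Any other site $y$ of $\gamma$.* Call the sum of these terms $B(x,y)$. Each term is a product of $k+1$ distinct entries. Its edges form a lasso: a path from $x$ to $y$, followed by a loop at $y$. Terms with different lassos are orthogonal by sign symmetry.

If $y\ne x_k$, the loop has length at least $3$, and the lasso occurs exactly twice, once for each direction of the loop. If $y=x_k$, the lasso occurs once, but $\mathbb EH_{yy}^2=2s_{yy}$. Both cases give a factor $2$, so
$$\sum_y\mathbb EB(x,y)^2\le2\sum_{\gamma\in\Gamma_k(x)}s_\gamma\sum_{y\in\gamma}s_{x_ky}\le2(k+1)\sigma.$$

Finally $D_k=A+B$, so $D_k(x,y)^2\le2A(x,y)^2+2B(x,y)^2$. This gives (4). ∎

### Step 3. Cycle sums

For $k\ge1$ let
$$Z_k=\sum_{x_1,\dots,x_k\text{ distinct}}H_{x_1x_2}H_{x_2x_3}\cdots H_{x_kx_1}.$$
In particular $Z_1=\operatorname{Tr}H$ and $Z_2=2\sum_{x<y}H_{xy}^2$. There are two exact identities:
$$\nabla Z_k=kP_{k-1},\qquad\frac bN\operatorname{Cov}(Z_k,Z_l)=2k\,\bar q_k\,\delta_{kl}.\tag{5}$$

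The first is the product rule: deleting any of the $k$ factors leaves a path of length $k-1$.

For the second, sign symmetry shows that monomials belonging to different unoriented cycles are uncorrelated, except possibly when both cycles have length $2$. In that case they are independent. For $k\ge3$, each unoriented cycle occurs $2k$ times in $Z_k$, so
$$\operatorname{Var}Z_k=2k\sum_{x_1,\dots,x_k\text{ distinct}}s_{x_1x_2}\cdots s_{x_kx_1}=2k\,\frac Nb\,\bar q_k.$$
The same formula holds for $k=1,2$, since $\operatorname{Var}H_{xx}=2s_{xx}$ and $\operatorname{Var}(H_{xy}^2)=2s_{xy}^2$ for $x\ne y$.

### Step 4. Comparing gradients

Put $m=-w(z)$, so that $z=m+1/m$. For $|\operatorname{Im}z|\ge\eta$ we have $\eta\le|m|^{-1}-|m|$. Hence $|m|\le\rho$ for some $\rho=\rho(\eta)<1$, and $|m'|\le(1-\rho^2)^{-1}$. Define the finite sums
$$R=\sum_{k\ge0}m^{k+1}P_k,\qquad D=\sum_{k\ge0}m^{k+1}D_k,\qquad Y(z)=m'\sum_{k\ge1}m^{k-1}Z_k.$$
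By Lemma 3, the following sum telescopes:
$$R\,(z-H)=\sum_{k\ge0}m^{k+1}\big[(m+m^{-1})P_k-P_{k+1}-P_{k-1}-D_k\big]=I-D.$$
Multiplying on the right by $G$ gives
$$G+R=DG.\tag{6}$$

Let a prime denote $d/dz$. We have $\nabla\operatorname{Tr}G=-G^2=-G'$, and $\nabla Y=R'$ by (5). Therefore
$$\nabla(\operatorname{Tr}G-Y)=-(G+R)'=-D'G-DG^2.$$
The operator norm of $G$ is at most $1/\eta$. So, with a constant $K_\eta$ depending only on $\eta$,
$$\|\nabla(\operatorname{Tr}G-Y)\|_2\le K_\eta\sum_{k\ge0}(k+1)\rho^k\,\|D_k\|_2.$$

By (4), $\|D_k\|_2^2\le2(1-\bar p_k)+4(k+2)\sigma$. This tends to $0$ for each $k$ by Lemma 2, and is at most $4k+10$ once $\sigma\le1$. The series thus tends to $0$ by dominated convergence. Now (3) gives
$$\frac bN\operatorname{Var}\big(\operatorname{Tr}G(z)-Y(z)\big)\to0.\tag{7}$$

On the other hand, (5), Lemma 2 and dominated convergence give
$$\frac bN\operatorname{Cov}\big(Y(z_1),Y(z_2)\big)=2w_1'w_2'\sum_{k\ge1}k\,(w_1w_2)^{k-1}\bar q_k\to S(z_1,z_2).\tag{8}$$
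Both limits are uniform when the imaginary parts are at least $\eta$ in absolute value. Taking $z_2=\bar z_1$ in (8) shows that $(b/N)\operatorname{Var}Y$ is uniformly bounded. By (7) and the Cauchy–Schwarz inequality, we may therefore replace $Y$ by $\operatorname{Tr}G$ in (8). This proves (1).

### Step 5. The Fourier form

We have $\hat u\in L^2$ and $|\hat u|\le1$, and $u^{*k}$ is continuous for $k\ge2$. Fourier inversion gives $u^{*k}(0)=\frac1{2\pi}\int\hat u^k$ for $k\ge2$. Hence, for $|\zeta|<1$,
$$J(\zeta):=\sum_{k\ge1}k\,\zeta^{k-1}u^{*k}(0)=u(0)+\frac1{2\pi}\int_{\mathbb R}\Big[\frac{\hat u}{(1-\zeta\hat u)^2}-\hat u\Big]dp,\tag{9}$$
where the integral converges absolutely. Since $u$ is monotone and integrable on $(0,\infty)$, Dirichlet's theorem on Fourier integrals gives
$$\frac1{2\pi}\int_{-T}^T\hat u(p)\,dp=\frac2\pi\int_0^\infty u(t)\,\frac{\sin Tt}t\,dt\to u(0+)\qquad(T\to\infty).$$
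If $u(0+)=u(0)$, then $J(\zeta)=\frac1{2\pi}\int\hat u\,(1-\zeta\hat u)^{-2}dp$. Inserting this into $S=2w_1'w_2'J(w_1w_2)$ gives (2). Theorem 1 is proved. ∎

## 3. The other two theorems of Khorunzhy and Kirsch

Neither result below is needed for Theorem 1. In the proofs we again take $v=1$; the general case follows by scaling.

The first is a mean-square version of [KK, Theorem 3.1], which is proved there for $\mathbb EG_{xx}$.

**Corollary 4.** As $b\to\infty$ and $(n-|x|)/b\to\infty$, we have $\mathbb E|G_{xx}(z)-w(z)|^2\to0$, uniformly in $|\operatorname{Im}z|\ge\eta$.

*Proof.* A path of positive length has distinct endpoints, so $R_{xx}=m=-w$. By (6), $G_{xx}-w=(DG)_{xx}$. By (4),
$$\big(\mathbb E|G_{xx}-w|^2\big)^{1/2}\le\eta^{-1}\sum_{k\ge0}\rho^{k+1}\big[2(1-p_k(x))+4(k+2)\sigma\big]^{1/2}.$$
This tends to $0$ by Lemma 2 and dominated convergence. ∎

The second is [KK, Theorem 6.1], with the constant evaluated. As in [KK], it concerns the boundary values of the limiting function $S$. Put
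$$\Sigma(\lambda_1,\lambda_2)=-\frac14\sum_{\delta_1,\delta_2=\pm1}\delta_1\delta_2\,S(\lambda_1+i\delta_10,\ \lambda_2+i\delta_20).$$
The quantity $\Sigma_{n,b}$ of [KK] is $\Sigma/(Nb)$.

**Proposition 5.** Suppose $\hat u(p)=1-c_1|p|^\nu+o(|p|^\nu)$ as $p\to0$, with $c_1>0$ and $\nu>1$. Put $\alpha=1/\nu$. As distinct $\lambda_1,\lambda_2$ tend to $\lambda\in(-2\sqrt v,2\sqrt v)$,
$$\Sigma(\lambda_1,\lambda_2)\sim-\frac{\alpha(1-\alpha)}{2\sin(\pi\alpha/2)}\,\Big(c_1\sqrt{4v-\lambda^2}\Big)^{-\alpha}\,|\lambda_1-\lambda_2|^{\alpha-2}.$$
For $\nu=2$ this gives the Altshuler–Shklovskii exponent $-3/2$.

*Proof.* The function $\hat u$ is real and continuous, vanishes at infinity, and satisfies $|\hat u(p)|<1$ for $p\ne0$. The integrand in (9) equals $\zeta\hat u^2(2-\zeta\hat u)/(1-\zeta\hat u)^2$. Hence $J$ extends continuously to $\{|\zeta|\le1,\ \zeta\ne1\}$, and for each $\varepsilon>0$ the contribution of $|p|\ge\varepsilon$ is bounded.

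Fix a small $\varepsilon$. For $|p|\le\varepsilon$ and small real $\varphi$,
$$|1-e^{i\varphi}\hat u|^2=(1-\hat u)^2+2\hat u\,(1-\cos\varphi)\ge c\,(|p|^{2\nu}+\varphi^2)$$
with $c>0$. Substitute $p=(|\varphi|/c_1)^\alpha t$. As $\varphi\to0\pm$, dominated convergence and Euler's beta integral give
$$|\varphi|^{2-\alpha}J(e^{i\varphi})\to\frac1{\pi c_1^\alpha}\int_0^\infty\frac{dt}{(t^\nu\mp i)^2}=\frac{\alpha(1-\alpha)}{c_1^\alpha\sin\pi\alpha}\,e^{\mp i\pi(\alpha-2)/2}.\tag{10}$$
The real part of this limit is $-\alpha(1-\alpha)/\big(2c_1^\alpha\sin(\pi\alpha/2)\big)$.

Write $\lambda_j=2\cos\theta_j$ with $0<\theta_j<\pi$, so that $w(\lambda_j\pm i0)=-e^{\mp i\theta_j}$. In the two terms of $\Sigma$ with $\delta_1=\delta_2$, the product $w_1w_2$ stays away from $1$, so these terms are bounded. The other two terms are complex conjugates. Thus
$$\Sigma=\operatorname{Re}\big[w'(\lambda_1+i0)\,w'(\lambda_2-i0)\,J(e^{i\varphi})\big]+O(1),\qquad\varphi=\theta_2-\theta_1.$$
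The product of the derivatives tends to $1/(4-\lambda^2)$, and $|\varphi|\sim|\lambda_1-\lambda_2|/\sqrt{4-\lambda^2}$. The claim follows from (10). ∎
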